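\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbf T}
\newcommand{\W}{\mathbf w}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathscr L}
\newcommand{\vt}{\vartheta}
\newcommand{\rhoL}{\bar\rho^L}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\title[Elliptic weight functions as localization formulas]
{Elliptic weight functions\\ as localization formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumar, Rim\'anyi and Weber proved that the elliptic weight functions of
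Rim\'anyi--Tarasov--Varchenko represent the elliptic classes of Schubert
varieties in partial flag varieties. We give a direct proof. We resolve the
Schubert variety by a tower of projective bundles of Kempf--Laksov type and
compute the canonical divisor of the tower. The nonzero terms of a restricted
weight function are then, one by one, the contributions of the torus fixed
points of the tower. The comparison requires no recursion, no R-matrix and no
addition formula for theta functions.
\end{abstract}

\maketitle

\section{Introduction}

A Schubert cell has a Chern--Schwartz--MacPherson class in cohomology and a
motivic Chern class in $K$-theory. Their elliptic counterpart was introduced by
Rim\'anyi and Weber \cite{RW} for $G/B$, and by Kumar, Rim\'anyi and Weber
\cite{KRW} for $G/P$. It is the Borisov--Libgober class of the Schubert variety
with a boundary divisor that depends on a character $\lambda$ of $P$. The main
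theorem of the latter paper, \cite[Theorem 8.3]{KRW}, says that for $G=\GL_n$
this class is given by an explicit formula, the \emph{elliptic weight function}
of \cite{RTV}.

The proof in \cite{KRW} shows that the two sides obey the same recursion. On the
geometric side one determines the dualizing sheaf of the Schubert variety, pulls
it back to a Bott--Samelson resolution by a Chevalley formula, and extracts a
recursion from a sum over subwords. On the other side one quotes the
substitution lemmas and the R-matrix relation of \cite{RTV}. That relation,
\cite[Theorem 2.2]{RTV}, is proved by a separate induction from a three-term and
a four-term theta function identity.

Here we show that, for a suitable resolution, the weight function is the
\emph{definition} of the elliptic class written out. The weight function is a
sum over orderings of the Grothendieck roots of each tautological bundle. This
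suggests a resolution on which each tautological bundle carries a complete flag.
Such a resolution is a tower of projective bundles, with one step for each
variable of the weight function and one relative hyperplane at each step. The
exponents of $h$ in the weight function turn out to be the log discrepancies of
these hyperplanes.

In Section \ref{sec:can} we construct the tower and find the discrepancies. In
Sections \ref{sec:BL} and \ref{sec:E} we recall the elliptic class and localize
it on the tower. In Section \ref{sec:W} we prove the theorem (Theorem
\ref{thm:main}) for all Schubert varieties in all partial flag varieties. Apart
from textbook material we use only two facts, both already needed to define the
class: Schubert varieties are normal, and the Borisov--Libgober class does not
depend on the resolution. From \cite{KRW} and \cite{RTV} we take definitions
only. Section \ref{sec:rem}, on other groups, is not needed for the theorem.

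\medskip

The ingredients have a history. For Grassmannians our resolution is that of
Kempf and Laksov \cite{KL}, and Aluffi and Mihalcea \cite{AM} used it, with its
normal crossing boundary, to compute Chern--Schwartz--MacPherson classes. For
complete flags it is Cibotaru's resolution by bioriented flags \cite{Ci}, which
he identifies with a particular Bott--Samelson resolution. We use the evident
common generalization. Feh\'er, Rim\'anyi and Weber \cite{FRW1,FRW2} observed
that the $K$-theoretic weight functions, which represent motivic Chern classes,
can be obtained from resolutions. It is also standard to find the canonical
divisor of a Schubert variety by pushing it down from a resolution, see e.g.\
\cite[\S3.4]{BK}. What we add is the computation of the discrepancies of the
tower, which play no role for those two classes, and the resulting term-by-term
identification in the elliptic case. For other explicit formulas for elliptic
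Schubert classes see \cite{LXZ}.

\section{Notation}

Until Section \ref{sec:rem} we work in the following setting.

\begin{itemize}
\item $G=\GL_n$, $B$ is the upper triangular subgroup, $U$ its unipotent radical
and $\T$ the diagonal torus. The basis vector $e_i$ of $\C^n$ has character
$z_i$ and weight $\varepsilon_i$, and $\C^i$ is the span of $e_1,\dots,e_i$.

\item $k_1,\dots,k_m$ are positive integers with sum $n$, and
$k^{(s)}=k_1+\dots+k_s$. The variety $G/P$ consists of the flags
$0=V_0\subset V_1\subset\dots\subset V_m=\C^n$ with $\dim V_s=k^{(s)}$. We also
write $V_s$ for the tautological bundle.

\item $W^P$ is the set of permutations that increase on each block
$[k^{(s-1)}+1,k^{(s)}]$. We identify $w\in W^P$ with the partition
$I=(I_1,\dots,I_m)$, where $I_s$ is the image of the $s$-th block, and we put
$I^{(s)}=I_1\cup\dots\cup I_s$. It also labels the $\T$-fixed flag with
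$V_s=\operatorname{span}(e_i:i\in I^{(s)})$.

\item The Schubert cell
\[
\mathring X_w=\{V:\dim(V_s\cap\C^i)=|I^{(s)}\cap[1,i]|\text{ for all }s,i\}
\]
is a $U$-orbit and an affine space. Its closure $X_w=X_I$ is normal
\cite[Theorem 3.2.2]{BK}.

\item For $v\in W^P$, the symbol $v\to w$ means that $X_v$ is a divisor in $X_w$.
In that case $v=s_\beta w<w$ for a positive root $\beta$.

\item A character of $P$ is written $\lambda=(\lambda_1,\dots,\lambda_m)$, where
$\lambda_s$ is its coordinate on the whole $s$-th block. The line bundle
$\LL(\lambda)=\bigotimes_s\det(V_s/V_{s-1})^{-\lambda_s}$ is ample if
$\lambda_1>\dots>\lambda_m$. We call such $\lambda$, integral or rational,
\emph{ample}.

\item For $l$ in the $s$-th block, the $l$-th coordinate of $\rho$ is $1-l$ and
that of $\rhoL$ is $1-l+s$. Thus $\rhoL$ takes the value $1$ on the simple
coroots of the Levi factor and $0$ on the others, and $\rhoL-\rho$ is the
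character $(1,2,\dots,m)$ of $P$.
\end{itemize}

We fix $w$, with partition $I$, and set $X=X_w$. Put
\[
p_s(i)=|I_s\cap[1,i-1]|,\qquad g_s(i)=\lambda_s-s+k^{(s-1)}+p_s(i).
\]
If $i\in I_c$, then $w^{-1}(i)=k^{(c-1)}+p_c(i)+1$, and therefore
\begin{equation}\label{eq:g}
g_c(i)\text{ is the $i$-th coordinate of }w(\lambda-\rhoL).
\end{equation}

\section{The canonical divisor of a tower}\label{sec:can}

\subsection{The resolution}
Let $Z$ be the variety of arrays $F=(F_{s,i})$ of subspaces of $\C^n$, where
$1\le s\le m$ and $0\le i\le n$, such that
\[
\dim F_{s,i}=|I^{(s)}\cap[1,i]|,\qquad
F_{s,i-1}\subset F_{s,i}\subset F_{s+1,i},\qquad F_{m,i}=\C^i .
\]
The last column defines a $B$-equivariant map $f:Z\to G/P$, $f(F)=(F_{s,n})_s$.
For $i\in I^{(s)}$ we have the line bundle $L_{s,i}=F_{s,i}/F_{s,i-1}$. A
\emph{step} is a pair $(s,i)$ with $1\le s<m$ and $i\in I^{(s)}$. For each step
let
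\[
D_{s,i}=\{F:F_{s,i}\subset F_{s+1,i-1}\}
\]
be the zero scheme of the natural map $L_{s,i}\to L_{s+1,i}$.

\begin{lemma}\label{lem:tower}
The variety $Z$ is a tower of projective bundles $\PP(F_{s+1,i}/F_{s,i-1})$, one
for each step, with tautological lines $L_{s,i}$. The nonempty $D_{s,i}$ are the
distinct components of a simple normal crossing divisor. Its complement is
$f^{-1}(\mathring X_w)$, and $f$ maps it isomorphically onto $\mathring X_w$. In
particular $f$ is a resolution of $X$.
\end{lemma}

\begin{proof}
Choose the rows in the order $s=m-1,\dots,1$, each from left to right. If
$i\notin I^{(s)}$, then $F_{s,i}=F_{s,i-1}$. At a step, $L_{s,i}$ is an arbitrary
line in $F_{s+1,i}/F_{s,i-1}$, a bundle of rank $p_{s+1}(i)+1$. The locus
$D_{s,i}$ is where this line lies in the corank one subbundle
$F_{s+1,i-1}/F_{s,i-1}$. So each step is locally a product with a pair
$(\PP^r,\PP^{r-1})$, $r\geq0$. This gives the first two claims.

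A point $F$ lies on no $D_{s,i}$ exactly when all the composites
$L_{s,i}\to L_{m,i}=\C^i/\C^{i-1}$ are injective. This says that
$F_{s,i}\cap\C^{i-1}=F_{s,i-1}$ for all $s,i$, or equivalently that
$F_{s,i}=F_{s,n}\cap\C^i$ for all $s,i$. Since
$F_{s,i}\subset F_{s,n}\cap\C^i$ always holds, the last condition means
$f(F)\in\mathring X_w$. The inverse map is $V\mapsto(V_s\cap\C^i)$.
\end{proof}

\subsection{Discrepancies}
Define
\begin{equation}\label{eq:a}
D_\lambda=\sum_{\text{steps}}a_{s,i}D_{s,i},\qquad
a_{s,i}=g_{s+1}(i)-g_c(i)\quad\text{for }i\in I_c .
\end{equation}

\begin{lemma}\label{lem:can}
For integral $\lambda$ the divisor $K_Z+D_\lambda$ represents
$f^*\LL(\rhoL-\rho-\lambda)$.
\end{lemma}

\begin{proof}
Let $x_{s,i}$ be the class of $L_{s,i}$ in the non-equivariant Picard group, so
that $x_{m,i}=0$. The relative tangent bundle of the step $(s,i)$ is
$\Hom(L_{s,i},F_{s+1,i}/F_{s,i})$. Hence
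\[
K_Z=\sum_{\text{steps}}\big(p_{s+1}(i)\,x_{s,i}+\det F_{s,i}-\det F_{s+1,i}\big).
\]
Expand the determinants as sums of $x$'s. The class $x_{s,i}$ appears with a plus
sign for each step $(s,j)$ with $j\ge i$, and with a minus sign for each step
$(s-1,j)$ with $j\ge i$. The balance is $|I_s\cap[i,n]|=k_s-p_s(i)$. Thus
\[
K_Z=\sum_{\text{steps}}\big(p_{s+1}(i)+k_s-p_s(i)\big)\,x_{s,i}.
\]
Next, $D_{s,i}$ has class $x_{s+1,i}-x_{s,i}$. So $x_{s,i}$ appears in $D_\lambda$
with coefficient
\[
a_{s-1,i}-a_{s,i}=g_s(i)-g_{s+1}(i)
=\lambda_s-\lambda_{s+1}+1-k_s+p_s(i)-p_{s+1}(i).
\]
(If $i\in I_s$, then $(s-1,i)$ is not a step, and accordingly the formula
\eqref{eq:a} gives $a_{s-1,i}=0$.) Adding up,
\[
K_Z+D_\lambda=\sum_{s<m}(\lambda_s-\lambda_{s+1}+1)\det F_{s,n},
\]
which is the class of $f^*\LL(\rhoL-\rho-\lambda)$.
\end{proof}

The boundary divisor used in \cite[\S6.1]{KRW} is
\begin{equation}\label{eq:Gamma}
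\Gamma_\lambda=\sum_{v\to w}m_{w,v}X_v-\Delta_\lambda,\qquad
m_{w,v}=1-\langle w\rhoL,\beta^\vee\rangle\quad\text{for }v=s_\beta w .
\end{equation}
Here, for ample integral $\lambda$, $\Delta_\lambda$ is the divisor of a nonzero
$U$-invariant section of $\LL(\lambda)|_X$. It does not meet the $U$-orbit
$\mathring X_w$. For ample rational $\lambda$ one sets
$\Delta_\lambda=\frac1r\Delta_{r\lambda}$, with $r>0$ and $r\lambda$ integral.

\begin{lemma}\label{lem:push}
We have $f_*D_0=\sum_{v\to w}m_{w,v}X_v$.
\end{lemma}

\begin{proof}
Let $v=s_\beta w\to w$, where $\beta=\varepsilon_j-\varepsilon_i$ and $j<i$. Let
$j\in I_b$ and $i\in I_c$. From $v<w$ we get $w^{-1}(j)>w^{-1}(i)$, so $c<b$. The
partition $J$ of $v$ arises from $I$ by exchanging $i$ and $j$. Hence
$i\notin J^{(b-1)}$ and $J^{(b)}=I^{(b)}$. If $V=f(F)$ lies in $\mathring X_v$,
these two facts give, by counting dimensions, the two equalities in
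\[
F_{b-1,i}\subset V_{b-1}\cap\C^i=V_{b-1}\cap\C^{i-1}
\subset V_b\cap\C^{i-1}=F_{b,i-1}.
\]
So the strict transform of $X_v$, which exists as $X$ is normal, is $D_{b-1,i}$.

Since $v$ increases on the $b$-th block, no element of $I_b$ lies strictly
between $j$ and $i$. Thus $g_b(i)=g_b(j)+1$, and by \eqref{eq:g}
\[
a_{b-1,i}=1+g_b(j)-g_c(i)=1+\langle w(\lambda-\rhoL),\beta^\vee\rangle .
\]
For $\lambda=0$ this is $m_{w,v}$.
\end{proof}

\begin{proposition}\label{prop:crepant}
For ample rational $\lambda$ the divisor $K_X+\Gamma_\lambda$ is $\Q$-Cartier,
and, with $K_X=f_*K_Z$,
\[
f^*(K_X+\Gamma_\lambda)=K_Z+D_\lambda .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:can}, and since $Z$ and $X$ have the same rational functions,
$K_Z+D_0=f^*H$ for a Cartier divisor $H$ on $X$. Pushing forward and using Lemma
\ref{lem:push}, we find $H=K_X+\sum m_{w,v}X_v$.

It remains to see that $D_0-D_\lambda=f^*\Delta_\lambda$. After scaling we may
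take $\lambda$ integral. By Lemma \ref{lem:can} the two sides differ by the
divisor of a rational function. This function is invertible on the affine space
$f^{-1}(\mathring X_w)$, so it is constant.
\end{proof}

\section{The Borisov--Libgober class}\label{sec:BL}

We recall the localized form of the definition, as in \cite[\S5]{KRW}. Let
\[
\vt(x)=(x^{1/2}-x^{-1/2})\prod_{r\ge1}\frac{(1-q^rx)(1-q^r/x)}{(1-q^r)^2},
\qquad
\delta(x,y)=\frac{\vt(xy)\,\vt'(1)}{\vt(x)\,\vt(y)} .
\]
We have scaled $\vt$ so that $\vt'(1)=1$. The scaling does not affect $\delta$.

\subsection{Smooth pairs}
Let $Z$ be a smooth $\T$-variety with finitely many fixed points, and let $D$ be
a $\T$-stable $\Q$-divisor with simple normal crossings and coefficients smaller
than $1$. At a fixed point $y$ put
\begin{equation}\label{eq:smooth}
\EE(Z,D)_y=\prod_k\delta(\chi_k,h^{1-a_k}).
\end{equation}
Here the $\chi_k$ are the characters of $T_yZ$, listed with multiplicity. Each
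component of $D$ through $y$ accounts for one $\chi_k$, its normal character, and
then $a_k$ is the coefficient of that component. The remaining $a_k$ are $0$.

\subsection{Singular pairs}
Let $X\subset G/P$ be a normal $\T$-stable subvariety and $\Gamma$ a $\T$-stable
$\Q$-divisor with $K_X+\Gamma$ $\Q$-Cartier. Take an equivariant resolution
$f:Z\to X$, write $f^*(K_X+\Gamma)=K_Z+D$, and assume that $(Z,D)$ is as above.
The elliptic class of $(X,\Gamma)$ is defined as the push-forward of that of
$(Z,D)$. All such resolutions give the same class, by \cite{BL1,BL2} (see
\cite{Wa,RW} for the equivariant version). Its quotient by the Euler class of
$T(G/P)$ is denoted $\EE(X,\Gamma)$. By the localization theorem
\cite[Theorem 5.11.7]{CG} it is determined by its values at the fixed points $J$
of $G/P$, which are
\begin{equation}\label{eq:singular}
\EE(X,\Gamma)_J=\sum_{y\in Z^{\T},\ f(y)=J}\EE(Z,D)_y .
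\end{equation}

\section{Elliptic classes of Schubert varieties}\label{sec:E}

\subsection{The class $E(X_I,\lambda)$}
The coefficient $a_{s,i}$ is $\lambda_{s+1}-\lambda_c$ plus a constant, with
$c\le s$. So it is smaller than $1$ when all the differences
$\lambda_r-\lambda_{r+1}$ are large. For such rational $\lambda$, Proposition
\ref{prop:crepant} shows that $\EE(X,\Gamma_\lambda)$ is defined and can be
computed on $(Z,D_\lambda)$. Its values are meromorphic in $\lambda$. Their
continuation to all $\lambda$ is, by definition, the class $E(X_I,\lambda)$ of
\cite{KRW}.

\subsection{Localization on the tower}
Fix a partition $J$. Consider tuples $\sigma=(\sigma_1,\dots,\sigma_m)$ of
bijections $\sigma_s:I^{(s)}\to J^{(s)}$, with $\sigma_m$ the identity, and put
\[
A_{s,i}=\sigma_s\big(I^{(s)}\cap[1,i]\big).
\]
Call $\sigma$ \emph{admissible} if $\sigma_s(i)\in A_{s+1,i}$ for every step.
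Equivalently, $A_{s,i}\subset A_{s+1,i}$ for all $s<m$ and all $i$. A fixed point
of $Z$ is an array of coordinate subspaces. Hence the fixed points over $J$
correspond to the admissible tuples, through
$F_{s,i}=\operatorname{span}(e_l:l\in A_{s,i})$.

\begin{proposition}\label{prop:local}
At the fixed point $\sigma$ we have
\[
\EE(Z,D_\lambda)_\sigma=\prod_{\text{\rm steps}}\ \prod_{l\in A_{s+1,i}\setminus A_{s,i}}
\delta\Big(\frac{z_l}{z_{\sigma_s(i)}},\,\eta_{s,i}(l)\Big),
\]
where $\eta_{s,i}(l)=h^{1-a_{s,i}}$ if $l=\sigma_{s+1}(i)$, and
$\eta_{s,i}(l)=h$ otherwise.
\end{proposition}

\begin{proof}
The first arguments are the characters of the relative tangent spaces
$\Hom(L_{s,i},F_{s+1,i}/F_{s,i})$. The point lies on $D_{s,i}$ exactly when
$\sigma_{s+1}(i)\notin A_{s,i}$. In that case the normal space
$\Hom(L_{s,i},L_{s+1,i})$ has the character indexed by $l=\sigma_{s+1}(i)$. Now
apply \eqref{eq:smooth}.
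\end{proof}

\begin{example}
Let $(k_1,k_2)=(2,2)$, $I_1=\{2,3\}$, $J_1=\{1,2\}$ and
$\mu=h^{\lambda_1-\lambda_2}$. The steps are $(1,2)$ and $(1,3)$, with
$h^{1-a_{1,2}}=\mu/h$ and $h^{1-a_{1,3}}=\mu$. Both bijections $I_1\to J_1$ are
admissible, so
\[
E(X_I,\lambda)_J=
\delta\Big(\frac{z_2}{z_1},\frac\mu h\Big)\delta\Big(\frac{z_3}{z_2},\mu\Big)+
\delta\Big(\frac{z_1}{z_2},h\Big)\delta\Big(\frac{z_3}{z_1},\mu\Big).
\]
This agrees with the table in \cite[Example 6.8]{KRW}.
\end{example}

\section{Weight functions represent the elliptic classes}\label{sec:W}

\subsection{The weight function}
The weight function has $k^{(s)}$ variables $t^{(s)}_a$ at level $s$. We index
them by the elements of $I^{(s)}$, writing $t_{s,i}$ for $t^{(s)}_a$ when $i$ is
the $a$-th smallest element of $I^{(s)}$. At the top level $t_{m,i}=z_i$. For a
step $(s,i)$ with $i\in I_c$ put
\[
\psi_{s,i,j}(x)=\vt(x)\cdot
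\begin{cases}
\delta(x,h)&\text{if }j<i,\\
\delta\big(x,\,h^{1+p_c(i)-p_{s+1}(i)}\mu_{s+1}/\mu_c\big)&\text{if }j=i,\\
1&\text{if }j>i.
\end{cases}
\]
Since $\vt(x)\delta(x,y)=\vt(xy)/\vt(y)$ and $\vt(1)=0$, we have
\begin{equation}\label{eq:at1}
\psi_{s,i,j}(1)=1\quad\text{for }j\le i,\qquad\quad
\psi_{s,i,j}(1)=0\quad\text{for }j>i .
\end{equation}
Let $\Sym$ denote the sum over all permutations of the variables within each
level $s<m$, and let $N=\sum_{s<m}\binom{k^{(s)}+1}{2}$. The weight function
(\cite[\S2.4]{RTV}, \cite[\S8.1]{KRW}) is
\[
\W_I=\frac{\vt(h)^N\,\Sym U_I}
{\prod_{s<m}\prod_{i,j\in I^{(s)}}\vt(h\,t_{s,j}/t_{s,i})},
\]
where
\[
U_I=\prod_{\text{steps}}\Bigg(\prod_{j\in I^{(s+1)}}
\psi_{s,i,j}\Big(\frac{t_{s+1,j}}{t_{s,i}}\Big)
\prod_{j\in I^{(s)},\,j>i}\frac{\vt(h\,t_{s,j}/t_{s,i})}{\vt(t_{s,j}/t_{s,i})}\Bigg).
\]
The denominator of $\W_I$ is symmetric, so we may move it inside the sum. Its
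factors with $j>i$ cancel. Each of its $N$ factors with $j\le i$ absorbs one
$\vt(h)$ and becomes $\psi_{s,i,j}(t_{s,j}/t_{s,i})$. Therefore
\begin{equation}\label{eq:W}
\W_I=\Sym\prod_{\text{steps}}u_{s,i},\qquad
u_{s,i}=\frac{\prod_{j\in I^{(s+1)}}\psi_{s,i,j}(t_{s+1,j}/t_{s,i})}
{\prod_{j\in I^{(s)}}\psi_{s,i,j}(t_{s,j}/t_{s,i})}.
\end{equation}

\begin{remark}
We have corrected two misprints in the formula displayed in the arXiv version of
\cite{KRW}. The ratio $\mu_{s+1}/\mu_c$, which we take from \cite{RTV}, is
printed there as $\mu_a/\mu_b$. Also, the factor $(\vt(h)/\vt'(1))^N$ is omitted
there. It does not depend on $I$, and it is forced by the normalization stated in
\cite[Proposition 8.2]{KRW}. With the factor written in this way, the quotient in
the next theorem does not depend on the scaling of $\vt$.
\end{remark}

\subsection{Comparing the terms}
Let $e^E(T(G/P))$ be the elliptic Euler class. Its value at $J$ is
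\[
e_J=\prod_{s<m}\ \prod_{r\in J^{(s)}}\ \prod_{l\in J_{s+1}}\vt(z_l/z_r).
\]

\begin{theorem}[{\cite[Theorem 8.3]{KRW}}]\label{thm:main}
Evaluate the variables of level $s$ at the Grothendieck roots of $V_s$, and put
$\mu_s=h^{-\lambda_s+s-k^{(s-1)}}$. Then $\W_I/e^E(T(G/P))$ represents
$E(X_I,\lambda)$. That is,
\[
\W_I|_J=e_J\cdot E(X_I,\lambda)_J\qquad\text{for all }J .
\]
\end{theorem}

\begin{proof}
The substitution gives $h^{-p_s(i)}\mu_s=h^{-g_s(i)}$. Hence, by \eqref{eq:a},
\[
\psi_{s,i,i}(x)=\vt(x)\,\delta(x,h^{1-a_{s,i}}).
\]
At $J$ the roots of $V_s$ are the $z_l$ with $l\in J^{(s)}$. So \eqref{eq:W} has
one term for each tuple of bijections $\sigma$, obtained by setting
$t_{s,i}=z_{\sigma_s(i)}$. No denominator vanishes. By \eqref{eq:singular} it
suffices to show that this term is $e_J\,\EE(Z,D_\lambda)_\sigma$ if $\sigma$ is
admissible, and $0$ if it is not.

If $\sigma$ is not admissible, then $\sigma_s(i)=\sigma_{s+1}(j)$ for some step
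$(s,i)$ and some $j>i$. Then $u_{s,i}=0$ by \eqref{eq:at1}.

Let $\sigma$ be admissible. Fix a step $(s,i)$ and write
$\xi_l=z_l/z_{\sigma_s(i)}$. The numerator of $u_{s,i}$ has one factor with
argument $\xi_l$ for each $l\in J^{(s+1)}$, and the denominator has one for each
$l\in J^{(s)}$. For $l=\sigma_s(i)$ both factors equal $1$, by \eqref{eq:at1}.
Split each of the other factors into its $\vt$ part and its $\delta$ part.
\begin{itemize}
\item The parts $\vt(\xi_l)$ cancel, except for $l\in J_{s+1}$.
\item The numerator contains $\delta(\xi_l,\eta_{s,i}(l))$ for
$l\in A_{s+1,i}\setminus\{\sigma_s(i)\}$. The denominator contains
$\delta(\xi_l,h)$ for $l\in A_{s,i-1}$. The latter factors cancel, because
$A_{s,i-1}\subset A_{s+1,i-1}$ and $\eta_{s,i}=h$ on $A_{s+1,i-1}$.
\end{itemize}
What remains is
\[
u_{s,i}=\prod_{l\in J_{s+1}}\vt(\xi_l)\ \cdot
\prod_{l\in A_{s+1,i}\setminus A_{s,i}}\delta(\xi_l,\eta_{s,i}(l)).
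\]
Multiply over all steps. The first products give $e_J$, and the second give
$\EE(Z,D_\lambda)_\sigma$ by Proposition \ref{prop:local}.
\end{proof}

\section{Remarks on other groups}\label{sec:rem}

Two results that we have bypassed, \cite[Theorems 3.3 and 6.4]{KRW}, hold for
every $G/P$. They too follow quickly if one starts on the resolution and pushes
down. The argument below is a rearrangement of the usual Bott--Samelson
induction, cf.\ \cite[\S2.2]{BK} and \cite[\S6]{KRW}.

Let $G$ be semisimple and simply connected, and put
$\LL(\lambda)=G\times^P\C_{-\lambda}$. Let $\rho$ be the sum of all fundamental
weights, and $\rhoL$ the sum of those that belong to simple roots of the Levi
factor. Define $\Gamma_\lambda$ by \eqref{eq:Gamma} and $E(X_w,\lambda)$ as
before. We write $s_\alpha^z$ for the action of $s_\alpha$ on the equivariant
parameters.

\begin{proposition}[\cite{KRW}]
For $w\in W^P$ there is a $B$-equivariant isomorphism of reflexive sheaves
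\[
\omega_{X_w}\Big(\sum_{v\to w}m_{w,v}X_v\Big)\simeq
\C_{w\rhoL-\rho}\otimes\LL(\rhoL-\rho)|_{X_w}.
\]
If $\alpha$ is a simple root with $\dim X_{s_\alpha w}>\dim X_w$, and
$d=\langle w(\lambda-\rhoL),\alpha^\vee\rangle$, then at every fixed point $y$ of
$G/P$
\[
E(X_{s_\alpha w},\lambda)_y=\delta(e^{-\alpha},h^d)\,E(X_w,\lambda)_y
+\delta(e^\alpha,h)\,s_\alpha^z\big[E(X_w,\lambda)_{s_\alpha y}\big].
\]
\end{proposition}

\begin{proof}
Let $f:Z_w\to X_w$ be the Bott--Samelson resolution given by a reduced word
$s_{\alpha_1}\cdots s_{\alpha_\ell}$, with boundary components
$\partial_1,\dots,\partial_\ell$. Put
$\beta_r=s_{\alpha_1}\cdots s_{\alpha_{r-1}}\alpha_r$ and, for integral $\lambda$,
\[
D^w_\lambda=\sum_r\big(1+\langle w(\lambda-\rhoL),\beta_r^\vee\rangle\big)\partial_r,
\qquad
M_w=\omega_{Z_w}(D^w_\lambda)\otimes f^*\LL(\lambda+\rho-\rhoL).
\]
We claim that $M_w\simeq\C_\chi$ as a $B$-equivariant bundle, where
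$\chi=-\rho-w(\lambda-\rhoL)$. It suffices to show that the underlying bundle is
trivial. Indeed, the character can then be read off at the point over $w$, where
$\omega_{Z_w}$ has weight $w\rho-\rho$.

The claim is clear for $w=1$. Assume it for $w$, and consider the fibration
$Z_{s_\alpha w}=P_\alpha\times^BZ_w\to P_\alpha/B=\PP^1$, where $P_\alpha$ is the
minimal parabolic subgroup of $\alpha$. The divisor $D^{s_\alpha w}_\lambda$ is
$P_\alpha\times^BD^w_\lambda$ plus $1-d$ times the fiber over $B/B$. Hence
$M_{s_\alpha w}$ is the pull-back of
$\omega_{\PP^1}\otimes(P_\alpha\times^B\C_\chi)\otimes\mathscr O(1-d)$. This
bundle has degree $-2+(1+d)+(1-d)=0$, which proves the claim.

If $v=s_\beta w\to w$, then $\beta=\beta_r$ for one $r$, and deleting the $r$-th
letter gives a reduced word for $v$. So $\partial_r$ is the strict transform of
$X_v$, and $f_*D^w_0=\sum m_{w,v}X_v$. As $f$ is an isomorphism outside a subset
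of codimension at least two in $X_w$, the claim for $\lambda=0$ gives the first
statement.

The proof of Proposition \ref{prop:crepant} now applies unchanged. Each
$w^{-1}\beta_r$ is a negative root outside the Levi factor, so the coefficients
of $D^w_\lambda$ are smaller than $1$ for sufficiently ample $\lambda$. Thus
$E(X_w,\lambda)$ is computed on $(Z_w,D^w_\lambda)$. A fixed point of
$Z_{s_\alpha w}$ lies over $B/B$ or over $s_\alpha B/B$. In the first case the
base contributes $\delta(e^{-\alpha},h^d)$ to \eqref{eq:smooth}. In the second it
contributes $\delta(e^\alpha,h)$, and the action on the fiber is twisted by
$s_\alpha$. Summing as in \eqref{eq:singular} gives the recursion.
\end{proof}

\end{document}
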